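\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\PV}{\mathbf{PV}}
\newcommand{\Cnt}{\mathbf{Cnt}}
\newcommand{\smi}{\mathsf{smi}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

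\begin{document}

\title[The reverse Tarski problem for semigroups]{On the undecidability of the reverse Tarski problem for semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a finite set of semigroup identities defines a variety generated by a finite semigroup. For monoids, a single identity suffices. It is also undecidable whether the intersection of two compact pseudovarieties, given by finite generators, is compact.
\end{abstract}

\maketitle

\section{Introduction}

We use the terminology of \cite{qtheor} for the lattice $\PV$ of pseudovarieties of finite semigroups. The compact elements of $\PV$ are the pseudovarieties $(S)$ generated by one finite semigroup $S$. Similarly, a variety is \emph{finitely generated} if it is generated by one finite algebra.

Tarski's finite basis problem starts from a finite algebra and asks whether its variety can be defined by finitely many identities. The \emph{reverse Tarski problem} starts from finitely many identities and asks whether their variety is finitely generated. \emph{Is there an algorithm that answers this question for semigroups?} For general algebras, undecidability goes back to Perkins \cite{perkins}; see also McNulty \cite{mcnulty}. For semigroups, the problem is one of the two main questions of O.~Sapir's thesis \cite{osapthesis}, and she gave an algorithm for systems that contain a permutation identity \cite{osap}.

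The problem reappears in $\mathfrak q$-theory. Egri-Nagy, Jackson, Rhodes and Steinberg \cite{EJRS} showed that the atoms of $\Cnt(\PV)^+$ correspond to the compact strictly meet irreducible ($\smi$) elements of $\PV$. They obtained examples by proving, case by case, that certain identities define finitely generated varieties. At the end of their paper they identify the reverse Tarski problem as the general question behind these calculations.

We show that there is no algorithm. Let $W_1,W_2,\dots$ be a standard enumeration of the recursively enumerable sets. The set $\{e\mid W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete \cite[Chapter~IV]{soare}, so it is undecidable even with an oracle for the halting problem.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $e$, produces a finite set $\Sigma_e$ of semigroup identities and a monoid identity $\bu_e=\bv_e$ for which the following are equivalent:
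\begin{enumerate}
\item $W_e$ is finite;
\item the semigroup variety defined by $\Sigma_e$ is finitely generated;
\item the pseudovariety $\llbracket\Sigma_e\rrbracket$ is compact;
\item the monoid variety defined by $\bu_e=\bv_e$ is finitely generated.
\end{enumerate}
Moreover, there is a finite aperiodic monoid $M$ with central idempotents, independent of $e$, whose semigroup variety contains all the varieties in \textup{(2)} and whose monoid variety contains all those in \textup{(4)}.
\end{theorem}

\begin{corollary}\label{cor:main}
The reverse Tarski problem is undecidable for semigroups and for monoids. Deciding whether a finite set of semigroup identities defines a compact pseudovariety is $\Sigma^0_2$-complete. When it does, the order of a smallest generator has no upper bound computable from the identities.
\end{corollary}

The construction also gives an undecidable problem whose input consists only of multiplication tables.

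\begin{theorem}\label{thm:meet}
Deciding, for finite semigroups $S$ and $T$, whether $(S)\cap(T)$ is compact is $\Sigma^0_2$-complete. Hardness holds already for finitely based monoids $S,T\in(M)$.
\end{theorem}

In contrast, M.~Sapir \cite{msap} proved that local finiteness of $\llbracket\Sigma\rrbracket$ is decidable. The criteria for non-compactness in \cite{EJRS} work by disproving local finiteness, so a proof of undecidability needs a different obstruction. Our varieties are all locally finite, and their equational theories are decidable. They consist of aperiodic monoids with central idempotents, a class already known to contain non-finitely generated varieties; see Lee \cite{lee}.

The obstruction we use is a deadlock. Certain factors of a word, called sites, act as switches with two states, and the way in which they interlock defines a graph of bounded degree. Our identities change the state of a site when its neighbourhood passes a finite test and its neighbours are in suitable states. On a directed cycle, each site may have to wait for another, although deleting any one site releases them all. A long cycle of this kind gives an identity that fails in the variety but holds in all its small members. The main step, Theorem~\ref{thm:bounded}, shows that there is no other obstruction: if deadlocks have bounded length, then the variety is finitely generated. The test is chosen so that deadlocks record halting computations.

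Section~\ref{sec:networks} constructs the tests, Section~\ref{sec:sites} turns tests into identities, and Section~\ref{sec:compact} proves the theorems. The case of a single \emph{semigroup} identity is not settled here, and we return to it at the end.

\section{Preliminaries}

\subsection{Words}
Words may be empty, and substitutions may erase letters. As in \cite{EJRS}, we write $\bu\equiv\bv$ for equality of words, $\bu=\bv$ for an identity, and $\con(\bw)$ for the set of letters in $\bw$. For a set $C$ of letters, the \emph{restriction} $\bw[C]$ is obtained by deleting all letters outside $C$. We abbreviate $\bw[\{x,y\}]$ to $\bw[x,y]$. A word is determined by its restrictions to sets of at most two letters.

\subsection{Monoids and semigroups}
We work with monoid identities and transfer the results by the following standard observations.

\begin{fact}\label{fact:transfer}
Let $\Sigma$ be a finite set of monoid identities, each with the same content on both sides, that defines a locally finite variety $\V$. Let $\Sigma^s$ be the finite set of all identities $\bu[C]=\bv[C]$ with nonempty sides, where $\bu=\bv$ belongs to $\Sigma$. Let $\V^s$ be the semigroup variety defined by $\Sigma^s$.
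\begin{enumerate}
\item $\V$ is defined by one monoid identity, computable from $\Sigma$.
\item $\V$ and $\V^s$ satisfy the same identities between nonempty words. In particular, a monoid that generates $\V$ generates $\V^s$ as a semigroup.
\item $\V$ is finitely generated if and only if $\V^s$ is, and this holds if and only if $\llbracket\Sigma^s\rrbracket$ is compact.
\end{enumerate}
\end{fact}
\begin{proof}
For (1), write the identities in disjoint alphabets and multiply them together. Each is recovered from the product by deleting letters.

For (2), the identities of $\Sigma^s$ hold in $\V$. Conversely, a nontrivial application of $\bu=\bv$ that erases exactly the letters outside $C$ is a non-erasing application of $\bu[C]=\bv[C]$.

For (3), a finite generator of $\V$ generates $\V^s$ by (2). If a finite semigroup $S$ generates $\V^s$, adjoin a new identity element to $S$. The resulting monoid satisfies $\Sigma$ by the definition of $\Sigma^s$, and it generates $\V$ by (2). Finally, the locally finite variety $\V^s$ is generated by its finite members, and the finite members of the variety generated by a finite semigroup $S$ form $(S)$.
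\end{proof}

\subsection{Limited words}
Fix an integer $K\geq12$. Its value will be chosen in Section~\ref{sec:networks}. A word is \emph{limited} if no letter occurs in it more than $K$ times. For any word $\bw$, let $\overline{\bw}$ be the limited word obtained by deleting every letter that occurs more than $K$ times. Let $\U$ be the monoid variety defined by
\begin{equation}\label{eq:base}
x^{K+1}=x^{K+2},\qquad t_0xt_1x\cdots t_Kx=x^{K+1}t_0t_1\cdots t_K.
\end{equation}
This variety was studied by Jackson and O.~Sapir \cite{JS}. We include a proof of the properties that we need.

\begin{fact}\label{fact:base}
An identity $\bu=\bv$ holds in $\U$ if and only if $\con(\bu)=\con(\bv)$ and $\overline{\bu}\equiv\overline{\bv}$. The free monoid $M$ of rank $2$ in $\U$ is finite and aperiodic, has central idempotents, and generates $\U$.
\end{fact}
\begin{proof}
An application of \eqref{eq:base} to $\bu$ changes neither $\con(\bu)$ nor $\overline{\bu}$. Conversely, \eqref{eq:base} makes $x^{K+1}$ central and transforms $\bu$ into $y_1^{K+1}\cdots y_m^{K+1}\overline{\bu}$, where $y_1,\dots,y_m$ are the deleted letters. This proves the first statement and shows that $\U$ is locally finite. If an identity fails in $\U$, then so does one of its restrictions to at most two letters, so $M$ generates $\U$. The remaining claims follow from \eqref{eq:base}.
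\end{proof}

\section{Networks and deadlocks}\label{sec:networks}

Put $J=\{12,\dots,K\}$. A \emph{network} is a finite set of vertices with the following structure.
\begin{itemize}
\item There are directed \emph{arcs} of colours $1,2,3,4$, each joining two distinct vertices. No vertex is incident with two arcs of the same colour. Arcs of different colours may join the same pair of vertices.
\item For each $j\in J$ there is a linear order $<_j$ on the vertices.
\end{itemize}
Arcs of colours $1$ and $2$ are called \emph{arrows}. If $X\to Y$ is an arrow, then $Y$ is a \emph{successor} of $X$, and $X$ is a \emph{predecessor} of $Y$. The \emph{label} of this arrow is the set $\{j\in J\mid Y<_jX\}$. Distances are measured along arcs of all colours, ignoring direction. A vertex on a directed cycle of arrows is incident with no other arrows, and the colours $1,2$ alternate along the cycle.

\begin{definition}
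Let $r\geq1$. A \emph{pattern of radius $r$} is a finite graph with coloured arcs and labelled arrows, together with a root from which every vertex has distance at most $r$. A \emph{test of radius $r$} is a finite set $\F$ of such patterns; the number $r$ is part of the data. A vertex $X$ of a network is \emph{faulty} if some pattern in $\F$ has an injective map into the network that preserves arcs, colours and labels and sends the root to $X$.

A \emph{deadlock} for $\F$ is a directed cycle of arrows in which every vertex is non-faulty and is incident with arcs of all four colours.
\end{definition}

\begin{proposition}\label{prop:tests}
For a suitable fixed $K$, there is an algorithm that, given $e$, produces a test $\F_e$ with the following properties.
\begin{enumerate}
\item If $W_e$ is finite, then there is a common bound on the lengths of the deadlocks for $\F_e$ in all networks.
\item If $W_e$ is infinite, then there are arbitrarily large networks in which a deadlock for $\F_e$ passes through every vertex.
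\end{enumerate}
\end{proposition}

The rest of this section proves the proposition. We write a computation around a cycle and compare successive configurations using the composite of two reflections. This is a variant of the familiar description of computations by an intersection of two linear languages; compare \cite{BB}.

\subsection{Computations}
Take a Turing machine $E$ with a one-way infinite tape which, on input $\delta^e$, enumerates $W_e$ without repetition and visits a new cell between any two outputs. Define a deterministic machine $E'$ working on the finite tapes
\[
\#\,\delta^e\alpha^k\,\$\qquad(e,k\geq1).
\]
It starts at $\#$ and never overwrites or passes the end markers. It simulates $E$, treating $\alpha$ as the blank and marking the cells that $E$ visits. It halts if $E$ produces an output once cell $e+k$ has been visited. It runs forever if, before this happens, $E$ stops or tries to visit cell $e+k+1$.

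Thus $E'$ halts exactly when $E$ produces an output at a time when the rightmost cell visited so far is cell $e+k$. Hence
\begin{equation}\label{eq:machine}
W_e\text{ is infinite}\iff E'\text{ halts on }\#\delta^e\alpha^k\$\text{ for infinitely many }k.
\end{equation}

Put $n=e+k+1$ and append $n-1$ inert cells $\beta$ to the tape. Each configuration is then a row of $2n$ symbols. The initial row is
\begin{equation}\label{eq:row}
\#\,\delta^e\alpha^k\,\$\,\beta^{n-1},
\end{equation}
where $\#$ is understood to carry the head in its initial state. We number positions from $0$, so $\$$ is in position $n$. Write all later rows in a finite alphabet $\Gamma$ disjoint from $\{\#,\delta,\alpha,\$,\beta\}$. A symbol of $\Gamma$ records the content of a cell, and the state if the head is there. A cell carrying the halted head is recorded by one special symbol $h\in\Gamma$. Let $Q=\Gamma\cup\{\#,\delta,\alpha,\$,\beta\}$.

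Concatenate the rows into a sequence $c_0c_1\cdots$. There is a function $f\colon Q^3\to\Gamma$, depending only on $E'$, such that
\begin{equation}\label{eq:recurrence}
c_{i+2n}=f(c_{i-1},c_i,c_{i+1})\qquad(i\geq0)
\end{equation}
for as long as the computation lasts. Here inert cells remain inert whatever their neighbours, and the update of the left end cell ignores the first argument. In particular, $c_{-1}$ is irrelevant. If $E'$ halts, call the initial segment ending at the first $h$ the \emph{trace} for $(e,k)$.

We now choose $K$ large enough to identify $Q$ with a family of subsets of $J$ in such a way that
\[
\#=J,\qquad \$=\varnothing,\qquad\text{and $\#$ is the only member of $Q$ containing $12$.}
\]
This choice does not depend on $e$.

\subsection{The test}
For a vertex $X$, write $sX$ for a successor, $s^{-1}X$ for a predecessor, and $\ell(X)$ for the label of the arrow $X\to sX$. Write $pX$ and $qX$ for the other ends of the arcs of colours $3$ and $4$ at $X$. Consider the following conditions.
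\begin{enumerate}
\item[(T1)] The pair $\ell(X)\ell(sX)$ is one of
\[
\#\delta,\quad\delta\delta,\quad\delta\alpha,\quad\alpha\alpha,\quad\alpha\$,\quad\$\beta,\quad\beta\beta,\quad\beta\gamma,\quad\gamma'\gamma,\quad h\#,
\]
where $\gamma\in\Gamma$ and $\gamma'\in\Gamma\setminus\{h\}$.
\item[(T2)] If $\ell(X)=\#$, then $\ell(sX)\cdots\ell(s^{e+1}X)$ is $\delta^e\alpha$.
\item[(T3)] If $\ell(X)=\#$, then $pX=sX$. If $\ell(X)=\$$, then $qX=sX$.
\item[(T4)] $psX=s^{-1}pX$ and $qsX=s^{-1}qX$.
\item[(T5)] Let $Y=qpX$. If $\ell(Y)\in\Gamma$, then $\ell(Y)=f(\ell(s^{-1}X),\ell(X),\ell(sX))$. If $\ell(Y)\in\Gamma$ and $\ell(s^{-1}Y)=\beta$, then $\ell(X)=\#$.
\end{enumerate}
We say that one of these assertions \emph{fails} at $X$ if the arcs that it mentions exist and can be chosen so that it is false. These arcs then form a pattern of radius $e+3$ rooted at $X$. Up to isomorphism there are finitely many such patterns, and they can be listed from $e$. Let $\F_e$ consist of them. A vertex is faulty precisely when one of the assertions fails there.

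\begin{proof}[Proof of Proposition~\ref{prop:tests}]
Consider a deadlock with vertices $X_i$, $i\in\mathbb Z/L\mathbb Z$, where $sX_i=X_{i+1}$. Put $\ell_i=\ell(X_i)$. The cycle cannot increase everywhere in the order $<_{12}$, so some label contains $12$. By (T1) this label is $\#$, and we may assume that $\ell_0=\#$. Let $\lambda>0$ be least with $\ell_\lambda=\#$. By (T1) and (T2), the word $\ell_0\cdots\ell_{\lambda-1}$ has the form
\[
\#\,\delta^e\alpha^k\,\$\,\beta^b\,\gamma_1\cdots\gamma_m\qquad(k,b,m\geq1),
\]
where the $\gamma_i$ lie in $\Gamma$, and $\gamma_i=h$ exactly when $i=m$. Put $n=e+k+1$.

By (T3), $pX_0=X_1$ and $qX_n=X_{n+1}$. Every $X_i$ has arcs of all four colours, so (T4) gives, by induction around the cycle,
\begin{equation}\label{eq:reflections}
pX_i=X_{1-i},\qquad qX_i=X_{2n+1-i},\qquad qpX_i=X_{i+2n}.
\end{equation}
If $\ell_i=\#$, then (T3) and \eqref{eq:reflections} show that $L$ divides $2i$. Therefore $L$ is $\lambda$ or $2\lambda$, and $\ell_i=\#$ exactly when $\lambda$ divides $i$.

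Let $g=n+b+1$ be the position of $\gamma_1$. By (T5) at $X_{g-2n}$ we have $\ell_{g-2n}=\#$. Since $-\lambda<-n<g-2n<\lambda$, it follows that $g=2n$. Thus $\ell_0\cdots\ell_{\lambda-1}$ begins with the row \eqref{eq:row}. It obeys \eqref{eq:recurrence} by (T5), and it ends at its first $h$. So $E'$ halts for $(e,k)$, and this word is the trace. If $W_e$ is finite, then by \eqref{eq:machine} there are only finitely many traces for this $e$. As $L\leq2\lambda$, this proves (1).

Conversely, let $c_0\cdots c_{\lambda-1}$ be the trace for $(e,k)$, and put $L=2\lambda$. Take vertices $X_i$, $i\in\mathbb Z/L\mathbb Z$, and arrows $X_i\to X_{i+1}$ of alternating colours. Since $L$ is even, \eqref{eq:reflections} defines involutions $p,q$ without fixed points. Use them for the arcs of colours $3$ and $4$, directed arbitrarily.

We want the arrow $X_i\to X_{i+1}$ to have label $c_{i\bmod\lambda}$. For each $j\in J$, this prescribes the $<_j$-comparison of each pair of consecutive vertices. Both $J$ and $\varnothing$ occur as labels, so the comparisons do not all run the same way around the cycle. They therefore extend to a linear order.

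In the resulting network (T1), (T2) and (T4) are immediate. Condition (T3) holds because $\#$ occurs at $0$ and $\lambda$, and $\$$ occurs at $n$ and $n+\lambda$. For (T5), note that $\ell(X_{i+2n})\in\Gamma$ exactly when the residue of $i$ modulo $\lambda$ is less than $\lambda-2n$. In that case \eqref{eq:recurrence} applies, and the preceding label is $\beta$ only when the residue is $0$. Thus the cycle is a deadlock. Its length exceeds $k$, so (2) follows from \eqref{eq:machine}.
\end{proof}

\section{The variety of a test}\label{sec:sites}

Fix a test $\F$ of radius $r$, and put $R=4^{r+2}$. In any network, at most $R$ vertices lie within distance $r+1$ of a given vertex.

\subsection{Sites}
A \emph{site} of a limited word $\bw$ is a nonempty word $X$ such that
\begin{equation}\label{eq:site}
\bw\equiv\bt_0X\bt_1X\bt_2\cdots X\bt_K,\qquad\text{with $\bt_1$ or $\bt_2$ empty.}
\end{equation}
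There are $K$ displayed \emph{copies} of $X$. Since $\bw$ is limited, no letter is repeated in $X$, and no letter of $X$ occurs in any $\bt_i$. The $i$th copy thus consists of the $i$th occurrences of the letters of $X$. We call $\bt_1,\dots,\bt_{K-1}$ the \emph{gaps} of $X$.

\begin{lemma}\label{lem:disjoint}
Let $X$ be a site of $\bw$ and let $x\in\con(X)$. A letter $y\neq x$ belongs to $X$ if and only if $x^2$ is not a factor of $\bw[x,y]$. In particular, distinct sites have disjoint contents.
\end{lemma}
\begin{proof}
If $y$ belongs to $X$, then $\bw[x,y]$ is $(xy)^K$ or $(yx)^K$. Otherwise two adjacent copies of $X$ restrict to $x^2$. So $x$ determines $\con(X)$, and $X$ lists these letters in order of first occurrence.
\end{proof}

Copies $1,2,3$ of a site will record its state, copies $4,\dots,11$ its arcs, and the remaining copies its positions in the linear orders.

For $c\in\{1,2,3,4\}$, the \emph{$c$-copies} of a site are copies $2c+2$ and $2c+3$, and the \emph{$c$-gap} is the gap between them. The \emph{network of $\bw$} has the sites as its vertices. For distinct sites $X,Y$, there is an arc of colour $c$ from $X$ to $Y$ if their four $c$-copies form a factor
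\[
XYXY
\]
of $\bw$. In that case the $c$-gap of $X$ is $Y$ and the $c$-gap of $Y$ is $X$. So each site is incident with at most one arc of each colour. For $j\in J$, put $X<_jY$ if the $j$th copy of $X$ precedes the $j$th copy of $Y$.

\begin{definition}
Let $X$ be a site as in \eqref{eq:site}.
\begin{enumerate}
\item $X$ is \emph{free} if $\bt_1\bt_2$ is empty or some $c$-gap of $X$ is empty.
\item A non-free site has a \emph{state}: it is \emph{up} if $\bt_1$ is empty, and \emph{down} if $\bt_2$ is empty.
\item $X$ is \emph{clean} if, for each colour $c$, either its $c$-gap is empty or it is incident with an arc of colour $c$.
\item $X$ is \emph{sound} if it is not faulty and every site within distance $r$ of $X$, including $X$, is clean.
\end{enumerate}
To \emph{flip} $X$ is to interchange $\bt_1$ and $\bt_2$. The flip is \emph{legal} if $X$ is free, or if
\begin{quote}
$X$ is sound, every non-free successor of $X$ is up, and every non-free predecessor of $X$ is down.
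\end{quote}
\end{definition}

\begin{lemma}\label{lem:flip}
Flipping a site $X$, legally or not, preserves the set of sites, the network, and the sets of free, clean and sound sites. It reverses the state of $X$ if $X$ is non-free, and preserves all other states.
\end{lemma}
\begin{proof}
The two words are $\ba XX\bb X\bc$ and $\ba X\bb XX\bc$, where the first three copies of $X$ are displayed. Clearly $X$ is a site of both. By Lemma~\ref{lem:disjoint}, each copy of any other site of either word lies within $\ba$, $\bb$ or $\bc$. Two such copies are adjacent in one word exactly when they are adjacent in the other. So the sites are the same, and emptiness of gaps is unchanged, except that the first two gaps of $X$ are interchanged. A factor defining an arc avoids the first three copies of $X$, so it too lies within $\ba$, $\bb$ or $\bc$. The orders $<_j$ do not involve these three copies. All the assertions follow.
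\end{proof}

In particular, the reverse of a legal flip is legal. Write $\bw\sim\bw'$ if the limited words $\bw,\bw'$ are connected by a possibly empty sequence of legal flips. This is an equivalence relation.

\subsection{Substitutions}
The next lemma covers substitutions that erase sites or replace letters by long words. It applies in particular to the passage from $\bw$ to $\bw[C]$.

\begin{lemma}\label{lem:image}
Let $\theta$ be a substitution, and suppose that $\bw$ and $\bu\equiv\ba\theta(\bw)\bb$ are limited. Say that a site $X$ of $\bw$ \emph{survives} if $\theta(X)$ is nonempty. Let $X$ be a surviving site.
\begin{enumerate}
\item $\theta(X)$ is a site of $\bu$, whose copies and gaps are the images of those of $X$. The map $\theta$ is injective on surviving sites and preserves the arcs between them, with their colours and labels.
\item If $\theta(X)$ is non-free, then $X$ is non-free and has the same state.
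\item If $X$ is clean, then so is $\theta(X)$, and every arc at $\theta(X)$ is the image of an arc at $X$.
\item If $X$ is sound, then so is $\theta(X)$.
\item If the flip of $X$ is legal, then so is the flip of $\theta(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply $\theta$ to \eqref{eq:site} and to the factors defining arcs. The images of two distinct sites cannot share a letter, since it would occur at least $2K$ times in $\bu$. This gives (1). Empty gaps remain empty, which gives (2).

Suppose that $X$ is clean and the $c$-gap of $\theta(X)$ is nonempty. Then an arc of colour $c$ joins $X$ to some site $Y$, and the $c$-gap of $\theta(X)$ is $\theta(Y)$. So $Y$ survives, and the image of this arc is the unique arc of colour $c$ at $\theta(X)$. This proves (3).

Suppose that $X$ is sound. By (3) and induction on distance, every site within distance $r$ of $\theta(X)$ is the image of a site within distance $r$ of $X$. It is therefore clean, and all arcs at it are images of arcs. An embedded pattern of $\F$ rooted at $\theta(X)$ would thus pull back to one rooted at $X$. This proves (4).

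For (5), we may assume that $\theta(X)$ is non-free. Then $X$ is non-free, hence sound, and so $\theta(X)$ is sound. By (2) and (3), each non-free successor or predecessor of $\theta(X)$ is the image of a non-free successor or predecessor of $X$, respectively, in the same state.
\end{proof}

\subsection{The equational theory}
Fix an alphabet of $(K+1)R+1$ letters. Let $\Sigma(\F)$ consist of \eqref{eq:base} and all identities $\bw=\bw'$ in which $\bw$ is a limited word over this alphabet and $\bw'$ results from one legal flip. This set is finite and computable from $\F$. Let $\V(\F)\subseteq\U$ be the monoid variety that it defines.

\begin{proposition}\label{prop:theory}
An identity $\bu=\bv$ holds in $\V(\F)$ if and only if $\con(\bu)=\con(\bv)$ and $\overline{\bu}\sim\overline{\bv}$.
\end{proposition}
\begin{proof}
For necessity, it suffices to consider one application of an identity of $\Sigma(\F)$. Fact~\ref{fact:base} deals with \eqref{eq:base}. So let $\bu\equiv\ba\theta(\bw)\bb$ and $\bv\equiv\ba\theta(\bw')\bb$, where $\bw'$ results from a legal flip of a site $X$ of $\bw$. Each letter occurs equally often in $\bu$ and $\bv$. Delete those occurring more than $K$ times from $\ba$, $\bb$ and the values of $\theta$, obtaining $\ba_0$, $\bb_0$ and $\theta_0$. Then
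\[
\overline{\bu}\equiv\ba_0\theta_0(\bw)\bb_0,\qquad\overline{\bv}\equiv\ba_0\theta_0(\bw')\bb_0.
\]
These words coincide if $\theta_0(X)$ is empty. Otherwise they differ by the flip of $\theta_0(X)$, which is legal by Lemma~\ref{lem:image}.

For sufficiency, by Fact~\ref{fact:base} we need only show that each legal flip follows from $\Sigma(\F)$. Suppose that the flip of $X$ in $\bw$ is legal, and let $\mathcal S$ be the set of sites within distance $r+1$ of $X$. For each $Y\in\mathcal S$, replace all its copies by one new letter $x_Y$. Replace each maximal nonempty remaining factor by a new letter of its own. This gives a limited word $\bw_0$ in at most $R+(KR+1)$ letters, and $\bw$ is a substitution instance of it.

The sites of $\bw_0$ are the letters $x_Y$. A gap of $x_Y$ is empty exactly when the corresponding gap of $Y$ is empty. The network of $\bw_0$ is the subnetwork induced on $\mathcal S$, which includes every arc at a site within distance $r$ of $X$. Thus $x_X$ is sound if $X$ is, and freeness and states are unchanged. So the flip of $x_X$ is legal. After renaming letters it belongs to $\Sigma(\F)$, and the given flip is an instance of it.
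\end{proof}

It follows that the multiplication table of the free monoid of any given finite rank in $\V(\F)$ can be computed from $\F$.

\section{Compact pseudovarieties}\label{sec:compact}

We retain the test $\F$ and the numbers $r$ and $R$.

\subsection{Bounded deadlocks}

\begin{theorem}\label{thm:bounded}
Let $D\geq0$, and suppose that every deadlock for $\F$ has length at most $D$. Then $\V(\F)$ is generated by its free monoid of rank $N=R+6D+6$, which is finite.
\end{theorem}

Deleting letters can create sites and can make sites sound. Before proving the theorem, we show that a bounded number of letters suffices to prevent either change at a given place.

\begin{lemma}\label{lem:witness}
Let $\bw$ be limited.
\begin{enumerate}
\item If a letter $x$ lies in no site of $\bw$, then there is a set $C\ni x$ of at most $4$ letters such that $x$ lies in no site of $\bw[C]$.
\item If a site $X$ of $\bw$ is not sound, then there is a set $C$ of at most $R$ letters such that $X[C]$ is a site of $\bw[C]$ that is not sound.
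\end{enumerate}
In each case the conclusion persists when $C$ is enlarged.
\end{lemma}
\begin{proof}
The last assertion follows from Lemma~\ref{lem:image}.

For (1), suppose that $x$ lies in a site of $\bw[C]$ whenever $x\in C$ and $|C|\leq4$. Let $A$ consist of $x$ and all letters $y$ for which $x^2$ is not a factor of $\bw[x,y]$. By Lemma~\ref{lem:disjoint}, the site of $\bw[C]$ containing $x$ has content $A\cap C$. Taking $C=\{x,y,y'\}$, we see that $\bw[y,y']$ is $(yy')^K$ or $(y'y)^K$ for distinct $y,y'\in A$. Hence $\bw[A]\equiv X^K$, where $X$ lists $A$ in order of first occurrence.

No letter $z\notin A$ occurs between the $i$th occurrences of $y,y'\in A$, as we see by taking $C=\{x,y,y',z\}$. Thus $\bw\equiv\bt_0X\bt_1\cdots X\bt_K$. If $z$ occurred in $\bt_1$ and $z'$ in $\bt_2$, then $x$ would not be a site of $\bw[\{x,z,z'\}]$. So $X$ is a site of $\bw$ containing $x$, which proves (1).

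For (2), first consider a site $Y$ that is not clean. For some colour $c$, its $c$-gap contains a letter $z$, but it has no arc of colour $c$. Choose $y\in\con(Y)$. We find a set $C_0\supseteq\{y,z\}$ of at most $5$ letters such that $Y[C_0]$ has no arc of colour $c$ in $\bw[C_0]$, and hence is not clean. The other end of such an arc would have to be a site containing $z$.

If $z$ lies in no site of $\bw$, it suffices to include the set supplied for $z$ by (1). Otherwise $z$ lies in a site $Z\neq Y$, and the site containing $z$ in $\bw[C_0]$ is $Z[C_0]$. If the four $c$-copies of $Y$ and $Z$ do not alternate, take $C_0=\{y,z\}$. If they alternate, then some further occurrence of a letter lies between two of them, since they do not form a factor. Take $C_0$ to consist of $y$, $z$ and that letter.

Now suppose that $X$ is not sound. If a site $Y$ within distance $r$ of $X$ is not clean, take $C_0$ together with one letter from each site on a shortest path from $X$ to $Y$. This uses at most $r+6\leq R$ letters. By Lemma~\ref{lem:image}, the path survives and its last site is still not clean. Otherwise $X$ is faulty. Take one letter from each of the at most $R$ sites of an embedded pattern of $\F$ rooted at $X$. This pattern survives in the restriction.
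\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
If $\bu=\bv$ holds in the free monoid of rank $N$, then $\bu[C]=\bv[C]$ holds in $\V(\F)$ whenever $|C|\leq N$. Restriction commutes with $\bu\mapsto\overline{\bu}$. By Proposition~\ref{prop:theory}, it therefore suffices to show that $\bw\sim\bw'$ for all limited words $\bw,\bw'$ satisfying
\begin{equation}\label{eq:local}
\bw[C]\sim\bw'[C]\qquad\text{whenever }|C|\leq N.
\end{equation}

\emph{Step 1: the two words differ by flips, which need not be legal.}
By Lemma~\ref{lem:flip}, the words $\bw[C]$ and $\bw'[C]$ have the same sites when $|C|\leq N$. If $x$ lies in a site $X$ of $\bw$, then Lemmas~\ref{lem:image} and~\ref{lem:witness}(1) show that it lies in a site $X'$ of $\bw'$. For every set $C\ni x$ of at most $3$ letters, $X[C]\equiv X'[C]$ by Lemma~\ref{lem:disjoint}. Hence $X\equiv X'$. By symmetry, $\bw$ and $\bw'$ have the same sites.

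For a limited word $\bu$, let $\sk(\bu)$ be the result of deleting the second copy of every site. Flips do not change $\sk(\bu)$. Given letters $x,y$, Lemma~\ref{lem:witness}(1) provides a set $C\supseteq\{x,y\}$ of at most $8$ letters such that each of $x,y$ lies in a site of $\bw[C]$ exactly when it lies in a site of $\bw$. The same then holds for $\bw'$, and so
\[
\sk(\bw)[x,y]\equiv\sk(\bw[C])[x,y]\equiv\sk(\bw'[C])[x,y]\equiv\sk(\bw')[x,y].
\]
Thus $\sk(\bw)\equiv\sk(\bw')$. Each of $\bw,\bw'$ is recovered from this word by doubling, for every site, either the first or the second of its remaining copies. Changing this choice flips the site. Therefore $\bw'$ is obtained from $\bw$ by flipping the members of some set $\Delta$ of sites.

Suppose now that the theorem is false. Choose $\bw\not\sim\bw'$ satisfying \eqref{eq:local}, and a set $\Delta$ as above, with $|\Delta|$ least possible. Then $\Delta\neq\varnothing$. No member of $\Delta$ can be flipped legally in either word, since such a flip would preserve \eqref{eq:local}, by Lemma~\ref{lem:image}, and decrease $|\Delta|$. In particular, no member of $\Delta$ is free. By Lemma~\ref{lem:flip}, the two words have the same network and the same free and sound sites, and $\Delta$ is the set of non-free sites whose states differ.

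\emph{Step 2: three properties of $\Delta$.}
Say that a set $C$ of letters \emph{protects} a non-free site $X$ of $\bw$ if it contains a letter of $X$, a letter of $\bt_1\bt_2$, and a letter of each of the four $c$-gaps of $X$. At most six letters are needed. The site $X[C]$ is then non-free in $\bw[C]$ and has the same state as $X$.

If also $|C|\leq N$, then $X[C]$ is non-free in $\bw'[C]$ by \eqref{eq:local}. By Lemma~\ref{lem:image}(2), its state there is the state of $X$ in $\bw'$. Consequently:
\begin{itemize}
\item[$(*)$] If $X\in\Delta$, the set $C$ protects $X$, and $|C|\leq N$, then some sequence of legal flips starting at $\bw[C]$ flips $X[C]$.
\end{itemize}

(a) \emph{Every member of $\Delta$ is sound.} If $X\in\Delta$ is not sound, protect it and add the letters supplied by Lemma~\ref{lem:witness}(2). Then $X[C]$ is neither free nor sound. By Lemma~\ref{lem:flip} it can never be flipped legally, contrary to $(*)$.

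Call an arrow $X\to Y$ between non-free sites \emph{jammed} if $X$ is up and $Y$ is down. Neither end of a jammed arrow can be flipped legally, so the arrow stays jammed under legal flips.

(b) \emph{No arrow with an end in $\Delta$ is jammed in $\bw$ or in $\bw'$.} By symmetry it suffices to consider $\bw$. If we protect both ends of a jammed arrow, then it is still jammed in $\bw[C]$. By $(*)$, neither end belongs to $\Delta$.

(c) \emph{There is no directed cycle of arrows within $\Delta$.} The sites of such a cycle would be sound and non-free, so each would be non-faulty and have arcs of all four colours. The cycle would be a deadlock, and so have length at most $D$. By (b), all its sites would have the same state in $\bw$. Protect them all, using at most $6D$ letters. In $\bw[C]$ they form a cycle of non-free sites in the same state. None can be the first of these to be flipped legally, since its successor would have to be up and its predecessor down. This contradicts $(*)$.

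\emph{Step 3: a legal flip exists.}
Interchanging $\bw$ and $\bw'$ if necessary, assume that some member of $\Delta$ is down in $\bw$. By (c), we can choose such a member $X$ with no successor that belongs to $\Delta$ and is down in $\bw$.

Let $Y$ be a non-free successor of $X$. As $X$ is up in $\bw'$, property (b) shows that $Y$ is up in $\bw'$. If $Y$ were down in $\bw$, it would belong to $\Delta$, against the choice of $X$. So $Y$ is up in $\bw$. As $X$ is down in $\bw$, property (b) also shows that every non-free predecessor of $X$ is down in $\bw$. Finally, $X$ is sound by (a). Thus the flip of $X$ in $\bw$ is legal, a contradiction.
\end{proof}

\subsection{Unbounded deadlocks}

\begin{theorem}\label{thm:unbounded}
Suppose that there are arbitrarily large networks in which a deadlock for $\F$ passes through every vertex. Then $\V(\F)$ is not finitely generated.
\end{theorem}
\begin{proof}
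Let $A$ be a finite monoid in $\V(\F)$. We find an identity that holds in $A$ and fails in $\V(\F)$. Take a network as in the statement with $L>|A|$ vertices, and regard its vertices $x_1,\dots,x_L$ as letters. For each colour $c$, let $\bp_c$ be the product, in any order, of the words $xyxy$ over all arcs $x\to y$ of colour $c$. For $j\in J$, let $\bo_j$ list the vertices in the order $<_j$. With new letters $z_1,\dots,z_L$, put
\begin{align*}
\bw&\equiv\Big(\prod_{i=1}^Lx_ix_iz_ix_i\Big)\,\bp_1\bp_2\bp_3\bp_4\,\bo_{12}\cdots\bo_K,\\
\bw'&\equiv\Big(\prod_{i=1}^Lx_iz_ix_ix_i\Big)\,\bp_1\bp_2\bp_3\bp_4\,\bo_{12}\cdots\bo_K.
\end{align*}
Each $x_i$ occurs $3+8+|J|=K$ times. The sites of $\bw$ are the letters $x_i$, and its network is the given one. Every site is sound, non-free and up, and so every site has a predecessor that is up. No flip of $\bw$ is legal. By Proposition~\ref{prop:theory}, the identity $\bw=\bw'$ fails in $\V(\F)$.

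Any evaluation in $A$ gives the same value to two letters $x_i,x_j$ with $i\neq j$. Let $\theta$ replace $x_j$ by $x_i$ and fix the other letters. It suffices to show that $\theta(\bw)=\theta(\bw')$ holds in $\V(\F)$. The letter $x_i$ now occurs $2K$ times, so
\[
\overline{\theta(\bw)}\equiv\bw[C],\qquad\overline{\theta(\bw')}\equiv\bw'[C],\qquad\text{where }C=\con(\bw)\setminus\{x_i,x_j\}.
\]
By Lemma~\ref{lem:image}, all sites of $\bw[C]$ are sound, and its arrows form disjoint directed paths. Flip the sites of each path in order, beginning at its initial vertex. When a site is reached, any predecessor is free or down, and any successor is free or up. Each flip is therefore legal, and $\bw[C]\sim\bw'[C]$. By Proposition~\ref{prop:theory}, $A$ satisfies $\bw=\bw'$.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ and $\F_e$ from Proposition~\ref{prop:tests}, and $M$ from Fact~\ref{fact:base}. By Theorems~\ref{thm:bounded} and~\ref{thm:unbounded}, the variety $\V(\F_e)$ is finitely generated if and only if $W_e$ is finite. It is contained in $\U$, which is generated by $M$. Let $\Sigma_e=\Sigma(\F_e)^s$, and let $\bu_e=\bv_e$ be the single identity equivalent to $\Sigma(\F_e)$ given by Fact~\ref{fact:transfer}(1). The remaining assertions follow from parts (2) and (3) of that fact.
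\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Undecidability and $\Sigma^0_2$-hardness follow from Theorem~\ref{thm:main}. The pseudovariety $\llbracket\Sigma\rrbracket$ is compact exactly when
\begin{equation}\label{eq:upper}
\exists S\ \forall T\quad\big(T\models\Sigma\iff T\in(S)\big),
\end{equation}
where $S$ and $T$ range over finite semigroups. The condition $T\in(S)$ is decidable: it says that $T$ is a quotient of the finite, computable, free semigroup of rank $|T|$ in the variety of $S$. Thus \eqref{eq:upper} is a $\Sigma^0_2$ condition. A computable bound on $|S|$ would make it a $\Pi^0_1$ condition, contradicting $\Sigma^0_2$-hardness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
The upper bound is obtained as in \eqref{eq:upper}. For hardness, form two tests with the same radius as $\F_e$. Obtain $\F_e^+$ by adding the patterns that consist of one arrow of colour $1$ leaving the root, with any label. Obtain $\F_e^-$ in the same way, using an arrow entering the root.

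Every directed cycle of arrows contains an arrow of colour $1$, so neither test has a deadlock. By Theorem~\ref{thm:bounded} with $D=0$, we can compute finite monoids $S_e$ and $T_e$ that generate $\V(\F_e^+)$ and $\V(\F_e^-)$. They belong to $(M)$, and by Fact~\ref{fact:transfer} they are finitely based both as monoids and as semigroups.

A vertex has at most one arrow of colour $1$. So it is non-faulty for $\F_e$ exactly when it is non-faulty for at least one of $\F_e^+$ and $\F_e^-$. Hence a flip is legal for $\F_e$ exactly when it is legal for at least one of these tests, and
\[
\Sigma(\F_e)=\Sigma(\F_e^+)\cup\Sigma(\F_e^-).
\]
Therefore $(S_e)\cap(T_e)=\llbracket\Sigma_e\rrbracket$, which is compact if and only if $W_e$ is finite.
\end{proof}

Two questions are left open.

\begin{problem}
\begin{enumerate}
\item Is it decidable whether a single semigroup identity defines a compact pseudovariety?
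\item What is the least positive integer $K$ for which finite generation is undecidable among the finitely based subvarieties of the variety defined by \eqref{eq:base}?
\end{enumerate}
\end{problem}

The first is the algorithmic form of a question in \cite{EJRS}, and it bears on the problem posed there of describing the compact $\smi$ pseudovarieties. Our reduction to one identity depends on erasing letters, so it is confined to monoids. For the second, our value of $K$ comes from the size of one fixed Turing machine, and we have not tried to minimize it.

\end{document}
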